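\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nul}{null}

\begin{document}

\title{On the expansion of the giant in percolated high-dimensional expanders and locally testable codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a system of linear checks on $n$ variables over any field. Each check involves $k+1$ variables, each variable lies in $d\ge d_0$ checks, and two checks share at most one variable. Assume that $X$ expands: a word at distance $m$ from the solution space violates at least $\beta dm$ checks. For $k=1$ this includes expander graphs. Let $X_p$ keep each check with probability $p=c/d$. We show that $X_p$ acquires a giant at a threshold $c=c_k$ that depends only on $k$. For every $c>c_k$, with high probability $X_p$ has expansion $\Omega(1/\log n)$, and its solutions are spanned by those of $X$ together with solutions of weight $O(\log n)$. The result applies to the Linial--Meshulam complex over every field, and to bounded degree Ramanujan complexes over the reals.
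\end{abstract}

\section{Introduction}

We study how much expansion survives random faults, in graphs and in their high-dimensional analogues. Both are conveniently described by linear equations. An \emph{$(n,d,k)$ system} $X$ over a field $\F$ is a collection of linear forms, called \emph{checks}, on a set $V$ of $n$ variables. Every check involves exactly $k+1$ variables, every variable lies in exactly $d$ checks, and two checks share at most one variable. A \emph{word} $a\in\F^V$ \emph{violates} a check if the form is nonzero on $a$. Let $\partial_Xa$ be the set of violated checks and $Z(X)$ the space of words that violate none. The \emph{expansion} of $X$ is
\[
h(X)=\min_{a\notin Z(X)}\frac{|\partial_Xa|}{\dist(a,Z(X))},
\]
where $\dist$ is the Hamming distance. We call $X$ \emph{$\beta$-expanding} if $h(X)\ge\beta d$.

A connected graph gives a system over $\F_2$ with a check $a(u)-a(v)$ for each edge, and $h$ is then its edge expansion. A $k$-dimensional simplicial complex gives a system whose variables are the $(k-1)$-faces and whose checks are the coordinates of the coboundary map. Here $h$ is the high-dimensional expansion of Linial and Meshulam \cite{lm} and Gromov \cite{gromov}. In coding theory $h/d$ measures the soundness of a local test for the code $Z(X)$; see \cite{kl} for this connection.

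The \emph{percolated} system $X_p$ keeps each check independently with probability $p$. Call $W\subseteq V$ \emph{rigid} if every word of $Z(X_p)$ agrees on $W$ with some word of $Z(X)$, and let $g(X_p)$ be the largest size of a rigid set. In a connected graph the maximal rigid sets are the components of $X_p$. A rigid set of linear size is therefore what we mean by a \emph{giant}.

For graphs much is known. Alon, Benjamini and Stacey \cite{abs} proved that the giant of a percolated expander has expansion $\Omega(1/\log n)$ when $p$ is close to $1$, and asked what happens closer to the critical probability. For $(n,d,\lambda)$ graphs with $\lambda=o(d)$, Frieze, Krivelevich and Martin \cite{fkm} located the giant at $p=1/d$. Ofek \cite{ofek} proved expansion $\Omega(1/\log n)$ for $p\ge5\lambda/d$. He asked about the range between these two values, and about other classes of expanders that keep expanding at small $p$. Diskin and Krivelevich \cite{dk} proved expansion of the giant at $p=(1+\e)/d$ when $\lambda\le\e^4d$. Weaker assumptions on the graph, with bounds that deteriorate with $d$, are treated in \cite{dkkm}.

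For $k\ge2$, Dotterrer and Kahle \cite{dok} showed that random subcomplexes inherit expansion once $pd$ is a large multiple of $\log n$. For bounded $pd$, Linial and Peled \cite{lp} determined the threshold at which the percolated complete complex acquires a giant over $\R$, in the form of a giant shadow. We know of no earlier result on the expansion of this giant, even in the complete complex.

\subsection{Our result}

Let $y=y(c)$ be the largest solution in $[0,1]$ of $y=1-\exp(-cy^k)$. Put $c_1=1$, and for $k\ge2$ put
\[
c_k=\frac{\xi_k}{(1-e^{-\xi_k})^k},\qquad\text{where}\quad \xi_k+\frac{\xi_k^2}{e^{\xi_k}-1-\xi_k}=k+1 .
\]
Thus $c_2\approx2.754$ and $c_3\approx3.907$. This is the constant of \cite{lp}, and $c_k/(k+1)$ is the satisfiability threshold of random $(k+1)$-XORSAT \cite{ps}.

\begin{thm}\label{thm:main}
Fix $k\ge1$ and $c,\beta,\e>0$. There are $d_0$ and $C$ such that the following holds for every $\beta$-expanding $(n,d,k)$ system $X$ with $d\ge d_0$, over any field, and $p=c/d$.
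\begin{enumerate}
\item If $c>c_k$, then w.h.p.
\[
h(X_p)\ge\frac1{C\log n},\qquad |g(X_p)-yn|\le\e n,
\]
and $Z(X_p)$ is spanned by $Z(X)$ and words of weight at most $C\log n$.
\item If $c<c_k$, then w.h.p.\ $g(X_p)\le\e n$.
\end{enumerate}
\end{thm}

So in every dimension there is no gap between the appearance of the giant and its expansion. In particular, for $c>c_k$, a word that violates $s$ checks of $X_p$ differs from a word of $Z(X)$ in at most $Cs\log n$ variables of the giant.

The theorem covers all regular graphs of large degree with $\lambda_2\le(1-2\beta)d$, however small the constant $\beta$. It covers the linearity test of \cite{blr}. It also covers the complete complex, which is $\frac1{k+1}$-expanding over every field \cite{mw,gromov}; in that case $X_p$ is the Linial--Meshulam complex.

For bounded degree complexes a spectral assumption is enough. Weight each face of a pure $k$-dimensional complex by the number of $k$-faces containing it. The complex is a \emph{$\lambda$-local spectral expander} if, for every face with at most $k-1$ vertices (including the empty face), the weighted random walk on the graph of its link has second largest eigenvalue at most $\lambda$.

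\begin{corollary}\label{cor:hdx}
For every $k$ there is $\lambda_0>0$ such that Theorem \ref{thm:main} applies over $\R$ to every $k$-dimensional $\lambda_0$-local spectral expander in which each of the $n$ faces of dimension $k-1$ lies in exactly $d\ge d_0$ faces of dimension $k$. In particular, for $c>c_k$ w.h.p.\ the reduced cohomology $\tilde H^{k-1}(X_p;\R)$ is generated by cocycles of weight $O(\log n)$, and every $k$-coboundary of weight $s$ is the coboundary of a cochain of weight $O(s\log n)$.
\end{corollary}

The Ramanujan complexes of \cite{lsv} with a fixed large residue field satisfy these assumptions, by the descent of spectral gaps in \cite{opp}.

For graphs one usually identifies the giant by looking at bounded neighborhoods, and merges the large clusters by sprinkling \cite{aks}. For $k\ge2$ this is not enough. A core, whose variables cannot be changed by any local move, appears strictly before $c_k$ (at $c\approx2.455$ for $k=2$; see \cite{lp}). Also, the number of connected sets of a given size is too large for a direct union bound. Our main idea is that a poorly expanding word must lie near one of very few sets $H$. Near a fixed $H$ the equations of the core have almost full rank, and then sprinkling can be carried out by counting dimensions.

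We use several known ideas: random fingerprints as in \cite{sap}, the tree recursion of \cite{bls,lp}, random pinning \cite{cegh}, self-correction \cite{blr}, and sequential sampling as in \cite{kkt}. The tail bound we aim for is modeled on that of \cite{hh} for transitive nonamenable graphs.

\medskip
\textbf{Remarks:}
\begin{enumerate}
\item The degree $d$ may be a constant or grow with $n$. The constant $C$ depends only on $k,c,\beta$.
\item The factor $\log n$ cannot be improved in general, because percolated graphs contain induced paths of logarithmic length \cite{ofek}.
\end{enumerate}

\subsection{Notation}

Write $q=k+1$ and $Y=X_p$. The checks of $Y$ are \emph{open}. We identify a check with its set of variables, and $V(S)$ is the union of a set $S$ of checks. The weight of a word is $|a|=|\supp a|$. Unless stated otherwise, paths, distances, balls and components refer to open checks. A ball is \emph{$N$-bounded} if each of its variables lies in at most $N$ open checks. An $N$-bounded ball of radius $R$ has at most $(kN+1)^R$ variables, and a variable lies in at most that many such balls.

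Let $P$ be the symmetric transition matrix that moves from $v$ to a uniformly random other variable of a uniformly random check of $X$ at $v$. The abbreviation w.h.p.\ refers to $n\to\infty$. The notation $o(\cdot)$ refers to $d\to\infty$, uniformly in the system.

\subsection{The local tree}

Let $\T$ be the random tree in which every variable has $\mathrm{Poisson}(c)$ child checks and every check has $k$ child variables. In $X$, at most $j$ checks at a variable meet a given set of $j$ other variables. Hence, as $d\to\infty$, the balls of fixed radius around any fixed number of distinct variables converge in total variation to the balls of independent copies of $\T$, uniformly in $X$.

Every variable of $\T$ is \emph{$0$-supported}. A check is \emph{$i$-supporting} if all its children are $(i-1)$-supported, and a variable is \emph{$i$-supported} if it has an $i$-supporting child check. We omit $i$ when the property holds for all $i$. The root is supported with probability $y$, and has $\mathrm{Poisson}(\xi)$ supporting checks, where $\xi=cy^k$.

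The \emph{core} consists of the variables that have at least two supporting checks when taken as the root, together with the checks that contain only such variables. The root is in the core with probability $\rho=\rho(c)=1-e^{-\xi}-\xi e^{-\xi}$. In that case its component in the core is a branching tree. The number of child checks is $\mathrm{Poisson}(\xi)$, conditioned to be at least $2$ at the root and at least $1$ elsewhere. Define
\[
\Phi(u)=e^{-cu^k}-\frac cq\left(1-qu^k+ku^q\right).
\]

\begin{lemma}\label{lem:num}
If $c<c_k$, then $\Phi$ attains its maximum on $[0,1]$ only at $0$. If $c>c_k$, then the maximum is attained at $y$, the function $y(\cdot)$ is continuous at $c$, and
\[
kc(1-y)\le\kappa<1,\qquad\text{where }\kappa=kce^{1-c}.
\]
\end{lemma}

\begin{proof}
The function $\xi/(1-e^{-\xi})^k$ first decreases and then increases (for $k=1$ it only increases), and it is increasing for $\xi\ge k$. The mean core degree $\xi y/\rho=\xi+\xi^2/(e^\xi-1-\xi)$ increases with $\xi$, starting from $2$. Evaluating it gives $\xi_2>2.1$ and $\xi_k>k+\frac12$ for $k\ge3$. So $\xi_k$ lies on the increasing branch. This gives continuity, and shows that $\xi y/\rho-q$ has the sign of $c-c_k$ whenever $y>0$.

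Since $\Phi'(u)=cku^{k-1}(1-u-e^{-cu^k})$, the only possible local maxima are $0$ and $y$. The claims about $\Phi$ now follow from $\Phi(0)-\Phi(y)=\rho-\xi y/q$.

The bounds above give $c_2>2.7$ and $c_k>k+\frac12$ for $k\ge3$. As $ce^{-c}$ decreases for $c>1$, we get $\kappa<1$ for all $k\ge1$. Let $y_i$ be the probability of being $i$-supported and $z_i=kc(1-y_i)$. Then $z_0=0$, and $y_i^k\ge1-k(1-y_i)$ gives $z_{i+1}\le\kappa e^{z_i-1}$. By induction $z_i\le\kappa$.
\end{proof}

The nullity of a real matrix is the trace of the projection onto its kernel. It therefore equals $\sum_vx(v)$, where $x(v)$ is the maximum of $a(v)^2$ over kernel vectors $a$ with $\|a\|_2\le1$. Dropping constraints can only increase $x(v)$. On a finite tree of checks with coefficients $1$, minimizing $\|a\|_2^2$ subject to $a(v)=1$ gives the recursion
\begin{equation}\label{eq:rec}
\frac1{x(v)}=1+\sum_{\sigma\text{ child of }v}\frac1{s_\sigma},\qquad s_\sigma=\sum_{w\text{ child of }\sigma}x(w).
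\end{equation}
Here each $x$ is computed in its own subtree and $1/0=\infty$. A \emph{pinned} variable is one required to be zero; it has $x=0$. In an infinite tree the values obtained by truncating at depth $R$ decrease, as $R\to\infty$, to a solution $x$ of \eqref{eq:rec}. The following computation is that of \cite{bls,lp}.

\begin{lemma}\label{lem:tree}
(a) If $c>c_k$, then almost surely $x=0$ at the root of the core.

(b) Let $c<c_k$ and $\e>0$. If each variable of $\T$ is pinned independently with a small enough probability $t$, then $\E x\le1-c/q-(1-\e)t$ at the root.
\end{lemma}

\begin{proof}
Let $\Delta$ be the mean degree of the root, and let $u$ be the probability that $x=0$ at a non-root variable. Let $x^\sigma$ be the value at the root after deleting its child check $\sigma$. Then $x>0$ exactly when $x^\sigma,s_\sigma>0$. On this event \eqref{eq:rec} gives $1-x=\sum_\sigma x^\sigma/(x^\sigma+s_\sigma)$.

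In both trees the size-biased root degree, minus one, has the non-root offspring law. So, seen from $\sigma$, the value $x^\sigma$ and the $k$ terms of $s_\sigma$ are $q$ independent copies of the non-root value. At least two of them are positive with probability $1-qu^k+ku^q$. By symmetry,
\[
\E x=\Pr[x>0]-\frac\Delta q\left(1-qu^k+ku^q\right).
\]
In (a), $\rho\Pr[x>0]=e^{-\xi u^k}-e^{-\xi}-\xi e^{-\xi}(1-u^k)$ and $\rho\Delta=\xi y$. Thus $\rho\,\E x=\Phi(yu)-\Phi(y)\le0$. In (b), $\E x=\Phi(u)-te^{-cu^k}$. The bound follows because $\Phi(0)=1-c/q$ and $0$ is the unique maximizer.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Until Section \ref{sec:sub} we assume $c>c_k$. Call a word $a\ne0$ \emph{irreducible} if its support is connected and $|a-z|\ge|a|$ for every $z$ in the span of $Z(X)$ and of the words of $Z(Y)$ of weight less than $|a|$. The theorem will follow from a tail bound in which $n$ does not appear.

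\begin{prop}\label{prop:tail}
There are $\eta>0$, $m_0$ and $d_0$, depending on $k,c,\beta$, such that the following holds for $d\ge d_0$, $m\ge m_0$ and $v_0\in V$. With probability at least $1-e^{-\eta m}$, every irreducible word of weight $m$ whose support contains $v_0$ violates more than $\eta m$ open checks.
\end{prop}

Fix $v_0$ and $m$, and call a counterexample a \emph{bad word}. Its support is always denoted by $A$. The constant $\eta$ is taken small after all other constants have been chosen, and then $d$ and $m$ are taken large. We do not repeat this in each statement. Constants in $O(\cdot)$ depend only on $k,c,\beta$. Constants in $\Omega(\cdot)$ may also depend on the other parameters of the statement.

\subsection{Proof overview}

We first attach to a bad word a set $H$ that takes few possible values. Let $\rho_0=\frac14\rho\big(\frac{c+c_k}2\big)^k$. Let $\mu\le\rho_0/2$ be a small constant, depending on $k$ and $c$, to be fixed in Lemma \ref{lem:frame}. A variable $v\in V$ is \emph{heavy} if at least $\mu d$ of its checks in $X$ meet $A\setminus\{v\}$. There are at most $km/\mu$ heavy variables. The \emph{depth} of $v\in A$ is the length of a shortest path inside $A$ from $v$ to a heavy variable, or $\infty$ if there is none. Such a path is called a \emph{geodesic}.

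For $T\subseteq V$ put
\[
H(T)=T\cup\{v:\text{at least $\mu\sqrt d/2$ checks of $X$ at $v$ meet }T\setminus\{v\}\}.
\]
If $|T|\le3m/\sqrt d$, then $|H(T)|\le C_0m$ with $C_0=3+6k/\mu$.

Suppose that $A$ contains a heavy variable, so that $m>\mu d$. Sample $T\subseteq A$ at rate $1/\sqrt d$. A heavy variable lies outside $H(T)$ with probability at most $e^{-\mu\sqrt d/8}$. So for some outcome $|T|\le2m/\sqrt d$ and at most $m/d$ heavy variables are missed. Add to $T$ the variable $v_0$ and the missed heavy variables of $A$. We fix one such set $T(A)$ and call it the \emph{fingerprint} of the word. It has size at most $3m/\sqrt d$. The set $H(T(A))$ contains all heavy variables of $A$, and all but $m/d$ heavy variables of $V$. If $A$ contains no heavy variable, put $T(A)=\emptyset$.

A \emph{frame} is a pair $(S,T)$, where $S$ is a set of checks of $X$, at most $15m/\sqrt d$ of which are designated as \emph{jumps}, and $T$ is a set of at most $3m/\sqrt d$ variables covered by the jumps. We require that, in the hypergraph $S$, the set $T$ lies in the component of $v_0$ and every other component meets $H(T)$. The \emph{size} of the frame is $|S|$. The frame is \emph{open} if all its checks other than the jumps are open.

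\begin{lemma}\label{lem:frame}
For a suitable $\mu$ and every small $\delta>0$:
\begin{enumerate}
\item[(a)] The expected number of open frames of size at most $\delta m$ is at most $\exp(O(\delta\log\frac1\delta)m)$.
\item[(b)] There is $L=L(\delta)$ such that, with probability $1-e^{-\Omega(m)}$, every bad word has an open frame $(S,T(A))$ of size at most $\delta m$ with the following property. The set $S$ contains all violated open checks and, for some $1\le j\le L$, the set $V(S)$ contains all variables of depth at least $j$ and a geodesic from each variable of depth $j$.
\end{enumerate}
\end{lemma}

Part (b) shows that a bad word contains a heavy variable and lies mostly within distance $L$ of $H(T(A))$. Part (a) lets us treat this set as fixed. More precisely, say that an event depending on a set $H$ holds \emph{robustly} if, conditionally on any given $\gamma m$ or fewer checks being open, it fails with probability at most $e^{-\gamma m}$. Here $\gamma>0$ must not depend on $X,d,m,H$. Apply Lemma \ref{lem:frame} with $\delta$ small in terms of $\gamma$, and take a union bound over frames. We obtain:
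\begin{quote}
$(*)$ If an event holds robustly for all $H$ with $|H|\le C_0m$, then with probability $1-e^{-\Omega(m)}$ it holds for $H=H(T(A))$ for every bad word.
\end{quote}

Next we expose $Y$ in two rounds. Let $\frac{c+c_k}2\le c_0<c$, and write $Y$ as the union of $Y_0=X_{c_0/d}$ and an independent percolation. For a large constant $r$, let $K$ be the set of variables whose $r$-ball in $Y_0$ is an $N_r$-bounded tree with at least two $r$-supporting checks at the root. Here $N_r$ is so large that the ball is $N_r$-bounded with probability at least $1-1/r$. A \emph{core check} is a check of $Y_0$ contained in $K$. On balls of fixed radius, $K$ converges to the core of the tree of $Y_0$ as $d\to\infty$ and then $r\to\infty$.

A check of $X$ at $v$ is \emph{admissible for $v$} if its other $k$ variables are in $K$. Call $v$ \emph{poor} if it has fewer than $\rho_0d$ admissible checks. The next lemma puts the restriction of a bad word to $K$ in a space of small dimension.

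\begin{lemma}\label{lem:core}
Fix $c_0$ and $\delta$, and let $r$ be large. Every $H$ with $|H|\le C_0m$ has a deterministic superset $H^+$ such that robustly:
\begin{enumerate}
\item[(a)] The words supported on $H^+\cap K$ that satisfy all core checks form a space of dimension at most $\delta m$.
\item[(b)] The sum of $\one_{H^+}+P^2\one_{H^+}$ over the poor variables is at most $\delta m$.
\item[(c)] For every bad word with $H(T(A))=H$, a frame as in Lemma \ref{lem:frame}(b) can be enlarged to an open frame $(S,T(A))$ of size at most $3\delta m$ with $A\cap K\subseteq H^+\cup V(S)$.
\end{enumerate}
\end{lemma}

The second round then forces the word to be close to $Z(X)$ on $K$. This is the only place where we use that $X$ expands.

\begin{lemma}\label{lem:sprinkle}
Given $c_0$ and $\zeta>0$, there is $\gamma>0$ such that the following holds for all small enough $\delta$ and all $r$. Fix a frame $(S,T)$ of size at most $3\delta m$ and let $H=H(T)$. Condition on the frame being open, and on a value of $Y_0$ that satisfies (a) and (b) of Lemma \ref{lem:core}.

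With probability at least $1-e^{-\gamma m}$, for every word $a$ of weight $m$ with fingerprint $T$, with $\partial_Ya\subseteq S$ and with $A\cap K\subseteq H^+\cup V(S)$, there is $z\in Z(X)$ such that
\[
|K\cap\supp(a-z)|+|\supp z\setminus H|=O(\zeta m).
\]
\end{lemma}

Finally, a word that vanishes on the core falls apart into small pieces. Call $v$ \emph{$(R,N)$-tame} if its $R$-ball is $N$-bounded and the following holds: whenever a word satisfies the open checks of the ball and vanishes on its variables in $K$, the component of $v$ in the support stays within distance $R-1$ of $v$.

\begin{lemma}\label{lem:tame}
For every $L$ there are $R$, $N$ and $c_0$ such that, for all large $r$ and every $H$ with $|H|\le C_0m$, robustly all but $m/8$ of the variables within distance $L$ of $H$ are $(R,N)$-tame.
\end{lemma}

The four lemmas are proved in Section \ref{sec:lemmas}.

\begin{proof}[Proof of Proposition \ref{prop:tail}]
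We choose the constants in the following order. Apply Lemma \ref{lem:frame} with some $\delta_1\le1/(8q)$, and let $L_1=L(\delta_1)$. Take $R,N,c_0$ from Lemma \ref{lem:tame} for $L_1$. Take $\zeta$ small in terms of $R$ and $N$. Take $\delta$ so small that the failure probability in Lemma \ref{lem:sprinkle}, times the expected number of open frames of size at most $3\delta m$, is $e^{-\Omega(m)}$. Then take $r$ large.

By $(*)$ and a union bound over these frames, with probability $1-e^{-\Omega(m)}$ the conclusions of all four lemmas hold for every bad word. Suppose that $a$ is a bad word for which they hold. Let $z$ be given by Lemma \ref{lem:sprinkle} and put $a'=a-z$. The words $a$ and $a'$ violate the same open checks.

At most $m/8+O(\zeta m)$ variables of $\supp a'$ are farther than $L_1$ from $H$. At most $m/8$ of the others are not tame. At most $O((kN+1)^R(\zeta+\eta)m)$ tame variables have a violated open check or a variable of $K\cap\supp a'$ in their $R$-ball. These three counts add up to less than $m$.

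Every remaining variable of $\supp a'$ lies in a component of size at most $(kN+1)^R<m$, and the restriction of $a'$ to this component is in $Z(Y)$. Subtracting all such restrictions from $a'$ leaves a word of weight less than $m$. This contradicts the irreducibility of $a$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{thm:main}]
By a union bound, with probability at least $1-n^{-5}$ every irreducible word of weight $m>C\log n$ violates more than $\eta m$ open checks. Assume this for the next two paragraphs.

Let $a\notin Z(Y)$ have minimum weight in $a+Z(Y)$. Its restrictions to the components of its support are irreducible, and they violate disjoint nonempty sets of open checks. Hence $h(Y)\ge\min\{\eta,1/(C\log n)\}$, which gives the stated bound after enlarging $C$.

The space $Z(Y)$ is spanned by $Z(X)$ and its own irreducible words. Indeed, a lightest word of $Z(Y)$ outside this span would itself be irreducible. These irreducible words violate no open check, so they have weight at most $C\log n$.

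It remains to estimate $g=g(Y)$. The variables lying in no irreducible word of $Z(Y)$ form a rigid set. By Proposition \ref{prop:tail}, a variable lies in such a word of weight more than $m_1$ with probability $O(e^{-\eta m_1})$. A variable whose $m_1$-ball is a tree in which it is $m_1$-supported lies in no word of $Z(Y)$ of weight at most $m_1$. Taking $m_1$ and then $d$ large gives $\E g\ge(y-\e/2)n$.

For the upper bound we use
\begin{equation}\label{eq:dim}
\dim Z(X)=o(n).
\end{equation}
To see this, sample the variables at rate $d^{-1/q}$. Except with probability at most $\exp(-d^{1/q})$, a given variable has a check whose other variables are all sampled. So $o(n)$ coordinates determine a word of $Z(X)$.

An unsupported root of $\T$ lies in a solution of finite support, whatever the nonzero coefficients are. So for large constants $R',N'$, all but $(y+\e/4)n$ variables, in expectation, lie in a word of $Z(Y)$ supported in their own $N'$-bounded $R'$-ball. Among any set of such variables, a constant fraction have disjoint balls. By \eqref{eq:dim}, a rigid set contains $o(n)$ of them. Thus $\E g\le(y+\e/2)n$.

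If $h(Y)\ge1/(C\log n)$, then after closing one check the solution space is spanned by $Z(Y)$ and a single word of weight at most $C\log n$. So $g$ drops by at most $C\log n$. The Efron--Stein inequality gives $\operatorname{Var}g=O(n\log^2n)$, and Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:frame}--\ref{lem:tame}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:frame}]
We count slightly richer objects. A \emph{decorated frame} consists of disjoint sets $S,E$ of checks and sets $T,D$ of variables. With $D'=D\setminus V(S)$, we require:
\begin{enumerate}
\item[(i)] Each $v\in D$ has fewer than $\mu d$ checks that meet $D\setminus\{v\}$. Each check of $E$ has at least two variables in $D$, and $D\subseteq V(S\cup E)$.
\item[(ii)] $(S\cup E,T)$ is a frame with its jumps in $S$, even after the checks of $E$ are cut down to their variables in $D$. After this cutting, every component other than that of $v_0$ contains a check of $S$.
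\item[(iii)] $|E|\ge|D'|-1$.
\end{enumerate}
It \emph{occurs} if the frame is open and every check that meets $D$ in a single variable, belonging to $D'$, is closed. Ordinary frames are the case $D=E=\emptyset$.

\emph{Counting.} Explore the component of $v_0$ breadth first, with the checks of $E$ cut down to $D$. At each variable, list the checks of $S\cup E$ through it that have not been listed yet. Label each check with its kind and with which of its variables are in $D$ and in $T$. A check of $E$ is \emph{closing} if it contains a previously discovered variable of $D$ other than the current one. Otherwise it is \emph{plain} if it discovers one variable of $D$, and \emph{branching} if it discovers more. Marks for $T$ are recorded only on jumps. Once this component is finished, $T$ is known. Choose a root in $H(T)$ for every other component and explore it in the same way.

Fix $\alpha\in(\kappa,1)$ and a small $\tau>0$. Assign weight $\alpha/(ekd)$ to a plain check, $\tau/(\mu d)$ to a closing check, $\tau/d$ to any other check, and $\delta$ to each root other than $v_0$. The weight of a record is the product of these weights.

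At one variable there are at most $kd$ options for a plain check. There are at most $Q\mu d$ options for a closing check and $Qd$ for the others, where $Q$ depends only on $k$. Multiply each choice by $e$ for every variable it discovers. The total over all choices at this variable is then at most $\exp(\alpha+2Q\tau e^k)$, which is at most $e$ for small $\tau$. By induction on the number of steps, the continuations from a state with $i$ unprocessed variables have total weight at most $e^i$. Allow a factor $2$ per root for its membership in $D$. All records together then have weight at most
\begin{equation}\label{eq:kraft}
2e(1+2e\delta)^{C_0m}=e^{O(\delta m)}.
\end{equation}

Consider a decorated frame with $|S|\le\delta m$ and with $u$ plain, $b$ branching and $x$ closing checks. Then $u+2b\le|D|\le|D'|+q|S|$, and $u+b+x\ge|D'|-1$ by (iii). Hence $b\le x+q|S|+1$. At least $(1-\mu)d|D'|$ checks are required to be closed. The probability of occurrence, divided by the weight, is therefore at most
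\begin{multline*}
\Big(\frac{ekc}\alpha\Big)^{u}\Big(\frac c\tau\Big)^{b}\Big(\frac{c\mu}\tau\Big)^{x}\Big(\frac c{\tau\delta}\Big)^{|S|}d^{15m/\sqrt d}\,e^{-c(1-\mu)|D'|}\\
\le\Big(\frac{\kappa e^{c\mu}}\alpha\Big)^{|D'|}\Big(\frac{c^2\mu}{\tau^2}\Big)^{x}e^{O(\delta\log\frac1\delta)m}.
\end{multline*}
Fix $\mu$ so that both bases on the right are less than $1$. Together with \eqref{eq:kraft} this proves (a). Also $|E|\le|D'|+2x+O(\delta m)$. So for small $\delta$, with probability $1-e^{-\Omega(m)}$, no decorated frame with $|S|\le\delta m$ and $|E|\ge\sqrt\delta\,m$ occurs.

\emph{Construction.} Let $a$ be a bad word. If $A$ has no heavy variable, take $D=A$ and $S=\partial_Ya$. Otherwise, since $\sum_{j\le L}1/j\ge\log L$, there is $1\le j\le L$ such that at most $m/(j\log L)$ variables have depth $j$. Let $D$ be the set of variables of depth at least $j$. Put in $S$ a geodesic from each variable of depth $j$. Also put in $S$ every violated open check and, if that check meets $A\setminus D$, a geodesic from one such variable.

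We must also connect $T=T(A)$. Join each variable of $A\setminus D$ to a variable of $T$, by a geodesic followed by at most one jump. Consider the graph whose nodes are the variables of $T$ and the components of $D$. Two nodes are adjacent if they can be joined by at most $2L+1$ open checks and two jumps, except that two components are never adjacent. This graph is connected, because $A$ is connected and no open check meets two components of $D$. In a minimal subtree containing $T$, all components have degree at least two, so there are at most $2|T|$ edges. Add the corresponding checks to $S$, together with one jump at each variable of $T$. There are at most $5|T|$ jumps, and
\[
|S|\le m/\log L+(L+1)\eta m+O(Lm/\sqrt d)\le\delta m
\]
if $\log L\ge2/\delta$.

In both cases let $E$ consist of the open checks outside $S$ with at least two variables in $D$. Conditions (i) and (ii) hold by construction. A variable $v\in D'$ has depth greater than $j$. An open check at $v$ is not violated, so it contains a second variable of $A$, which must lie in $D$. Hence all open checks that meet $D'$ belong to $E$.

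If (iii) failed, counting equations would give a nonzero word of $Z(Y)$ supported on a proper subset of $D'$. Subtracting a multiple of it would lower the weight of $a$, contrary to irreducibility. So we have a decorated frame that occurs, and thus $|E|<\sqrt\delta\,m$. The frame $(S\cup E,T)$ proves (b) with $\delta+\sqrt\delta$ in place of $\delta$, which suffices.
\end{proof}

For the other lemmas we need two tools. The \emph{state} of a check consists of the two bits that say whether it is kept in each round. A family of events indexed by variables is \emph{local} if, for some constant $b$ and in every configuration, changing the state of one check affects at most $b$ of the events, and each event is affected by at most $bd$ checks. An event that depends on the $R$-ball, and has a fixed value when the ball is not $N$-bounded, is local. This remains true if it also depends on which variables of the ball are in $K$, since membership in $K$ is itself local.

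\begin{lemma}\label{lem:conc}
(a) Suppose that, in every configuration, changing the state of a check $\sigma$ changes a random variable $F$ by at most $\Delta_\sigma$, where $\Delta_\sigma\le b$ and $\sum_\sigma\Delta_\sigma\le bdm$. Then for every $\theta>0$, robustly $F\le\E F+\theta m$.

(b) For all $L$ and $\theta>0$ there is $\theta'>0$ with the following property. Let $|H|\le C_0m$, and take local events indexed by $H$ whose probabilities sum to at most $\theta'm$. Then robustly the $L$-balls around the variables whose event occurs cover at most $\theta m$ variables.
\end{lemma}

\begin{proof}
For a positive function $f$ of independent bits with means $p_i$, the modified logarithmic Sobolev inequality of \cite{bl} states that $\operatorname{Ent}f\le\E[f^{-1}\sum_ip_i(1-p_i)(\nabla_if)^2]$, where $\nabla_if$ is the change caused by flipping bit $i$. For $f=e^{tF}$ and $0<t\le1/b$ this gives $\operatorname{Ent}f\le6cb^2mt^2\,\E f$. Herbst's argument yields $\log\E e^{t(F-\E F)}\le6cb^2mt^2$, and hence an exponential tail bound. Forcing the states of $\gamma m$ checks changes $F$ by at most $b\gamma m$. This proves (a).

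In (b), robustly at most $2\theta'm$ events occur, by (a). Fix a subset of $H$ of that size, and add the variables of the checks conditioned to be open. We may assume that there are at most $3\theta'm$ variables in all. The size of the union of their $L$-balls is dominated by the total size of that many independent branching processes run for $L$ generations. These sizes have an exponential moment, uniformly in $d$. So for all small $\theta'$ the union exceeds $\theta m$ with probability at most $e^{-\gamma'm}$, where $\gamma'>0$ does not depend on $\theta'$. For small $\theta'$ this survives a union bound over the subsets.
\end{proof}

The second tool passes from $\R$ to an arbitrary field. It adapts the pinning method of \cite{cegh} to a fixed host and to rows selected by a dependent rule.

\begin{lemma}\label{lem:rank}
Fix $W\subseteq V$. Let $B$ be a matrix with columns $W$ whose rows are selected from the unit vectors and the restrictions of open checks to $W$. Suppose that changing the state of one check changes the selection of at most $b$ rows, for a constant $b$. Let $B^\circ$ be the real matrix obtained by replacing each nonzero entry by $1$. Then $\E\nul B\le\E\nul B^\circ+o(|W|)$.
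\end{lemma}

\begin{proof}
Fix a small $s>0$. Reverse the selection of each unit vector and each open check independently with probability $s$. Then add each unit vector with probability $t$, where $t$ is uniform in $[0,s]$. These operations change the expected rank by $O(s|W|)$.

Next, independently for each check, replace its coefficients by new indeterminates with probability $\omega$. At $\omega=1$ the rank is the largest number of nonzero entries with no two in the same row or column. This is at least the rank of any real matrix with the same support. So it suffices to show that the derivative of the expected rank in $\omega$ is at most $o(|W|)$.

Call a column \emph{frozen} if its unit vector is in the row space. Call a check of $X$ \emph{tied} if its original restriction to $W$ is in the row space and involves an unfrozen column. Making $\sigma$ generic raises the rank only if $\sigma$ is open and tied with respect to the other rows. Because of the reversals, the law of the other rows given that $\sigma$ is open has density at most $s^{-b}$ with respect to their law given that $\sigma$ is closed. Hence the derivative is at most $s^{-b}\frac p{1-p}$ times the expected number of tied checks.

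Let $t'=d^{-1/q}$ and $\theta>0$. Suppose that an unfrozen column lies in at least $\theta d$ tied checks. Adding further unit vectors at rate $t'$ freezes it with probability at least $1-(1-t'^k)^{\theta d}\ge\frac12$. The expected number of frozen columns increases with $t$ and is at most $|W|$. Averaging over $t$, the expected number of such unfrozen columns is at most $2t'|W|/s$. So the expected number of tied checks is at most $(\theta+2t'/s)d|W|$. Let $d\to\infty$, then $\theta\to0$, then $s\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:core}]
Let $L=L(\delta)$ and $w=\sum_{i=1}^{2L}(kc)^iP^i\one_H$. Then $w(u)$ bounds the expected number of open paths of length between $1$ and $2L$ from $u$ to $H$. Put $H^+=H\cup\{u:w(u)\ge\theta\}$ for a small $\theta$. Both $\sum_uw(u)$ and $|H^+|$ are at most a constant times $m$.

(c) Call $v\in H$ \emph{spoiled} if one of the following holds:
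\begin{itemize}
\item its $(3L+2)$-ball is not an $N$-bounded tree;
\item some $u\notin H^+$ within distance $L$ of $v$ has two different checks that start paths of length at most $2L$ to $H$;
\item some variable of $K$ within distance $2L$ of $v$ has fewer than two core checks.
\end{itemize}
These events are local. The first is unlikely when $N$ is large. The expected number of $v$ for which the second holds but not the first is at most
\[
(kN+1)^L\sum_{u\notin H^+}w(u)^2\le(kN+1)^L\theta\sum_uw(u).
\]
This is an arbitrarily small multiple of $m$ for small $\theta$, chosen independently of $r$. The third is unlikely when $r$ is large. By Lemma \ref{lem:conc}(b), robustly the $L$-balls of the spoiled variables cover at most $\delta m/L$ variables.

Let $u\in(A\cap K)\setminus H^+$ have depth $i<j$, and let $v\in H$ be the end of a geodesic from $u$. If $v$ is spoiled, add this geodesic to $S$. Do the same if $v$ is not spoiled but its $(3L+2)$-ball contains a violated open check. For small $\eta$, each of the two cases adds at most $\delta m$ checks. Every added geodesic meets $H$, so the result is an open frame.

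We claim that any other such $u$ is already in $V(S)$. It has two core checks, and one of them, $\sigma$, starts no path of length at most $2L$ to $H$. Since $\sigma$ is satisfied, it contains another variable of $A\cap K$. That variable has another core check, and so on. After $j-i$ steps we reach a variable $u'\in A$ of depth at most $j$. The ball is a tree, and the branch through $\sigma$ has no variable of $H$ within distance $2L$ of $u$. So every geodesic from $u'$ passes through $u$. Therefore $u'$ has depth exactly $j$, and $u\in V(S)$.

(a) The dimension is the nullity of the matrix $B$ with columns $H^+$, whose rows are the core checks and the unit vectors of $H^+\setminus K$. In $\nul B^\circ=\sum_{v\in H^+\cap K}x(v)$, bound $x(v)$ by keeping only the core checks within distance $R$ of $v$, and dropping the requirement to vanish outside $H^+$. Apply Lemma \ref{lem:tree}(a) with $c_0$, taking $R$, then $r$, then $d$ large. This gives $\E\nul B^\circ\le\delta m/3$. Now use Lemmas \ref{lem:rank} and \ref{lem:conc}(a). Their hypotheses hold because membership in $K$ is local and variables of $K$ have bounded degree in $Y_0$.

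(b) Let $f(v)$ be the fraction of checks at $v$ that are admissible. The other variables of two checks at $v$ have asymptotically independent balls. By the second moment method, for large $r$ we have $f(v)\ge2\rho_0$ with probability $1-o(1)$. Put $w'=\one_{H^+}+P^2\one_{H^+}$ and $F=\sum_vw'(v)\max\{2\rho_0-f(v),0\}$. Then $\E F=o(m)$, and the sum in (b) is at most $F/\rho_0$. Changing whether $u\in K$ changes $F$ by at most $k(Pw')(u)\le2k$, and these bounds sum to $2k|H^+|$. So Lemma \ref{lem:conc}(a) applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sprinkle}]
Let $\mathcal L$ be the space of words on $K$ that are supported in $H^+\cup V(S)$ and satisfy all core checks outside $S$. It contains $a|_K$ for every word $a$ in the statement. Those of its words that vanish on $V(S)$ satisfy all core checks. So $\dim\mathcal L\le\delta m+|V(S)|=O(\delta m)$.

Define $s$ by $1-p=(1-c_0/d)(1-s/d)^{q+1}$, so that $s\ge(c-c_0)/(q+1)$. Generate the second round as follows. Each variable \emph{marks} each of its checks with probability $s/d$, and each check becomes a \emph{test} with probability $s/d$, all independently. Marked checks and tests are open.

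Call a variable \emph{usable} if it is neither poor nor in $V(S)$. The conditioning does not affect the second round on checks that contain a usable variable. A usable $v$ is \emph{active} if it marks a check admissible for it. In that case let $\phi(v)$ be a uniformly random such marked check. Otherwise let $\phi(v)$ be a uniformly random admissible check. By symmetry, $\phi(v)$ is uniform among the admissible checks and is independent of whether $v$ is active. Each usable variable is active independently, with probability at least $1-e^{-s\rho_0}$.

For usable $v$, let $\tilde a(v)$ be the value that satisfies $\phi(v)$ when the other variables of $\phi(v)$ take their values from $a$. Put $\tilde a(v)=0$ at the other variables. Then $\tilde a$ is a linear function of $a|_K$. If $v$ is active, then $\phi(v)$ is an open check outside $S$, and so $\tilde a(v)=a(v)$.

\emph{Checks containing an unusable variable.} The word $\tilde a$ is supported on the set $W$ of usable $v$ for which $\phi(v)\setminus\{v\}$ meets $H^+\cup V(S)$. Let $\pi(v)$ be the fraction of checks at $v$ that contain a poor variable. The number of checks that meet $W$ and contain an unusable variable is at most $d|V(S)|+d\sum_{v\in W}\pi(v)$. For usable $v$,
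\[
\Pr[v\in W]\le\frac k{\rho_0}(P\one_{H^+\cup V(S)})(v),\qquad\pi(v)\le\min\{1,k(P\one_{\rm poor})(v)\}.
\]
By Lemma \ref{lem:core}(b) and the symmetry of $P$, the sum $\sum_{v\in W}\pi(v)$ has mean $O(\delta m)$. It is a sum of independent terms in $[0,1]$. By the Chernoff bound there are at most $\zeta dm$ such checks, except with probability $e^{-\Omega(m)}$. Here and below the exponent does not depend on $\delta$, once $\delta$ is small.

\emph{Checks with only usable variables.} Fix $\phi$. Start with $\mathcal L'=\mathcal L$ and with all usable variables \emph{fresh}. Repeat the following step as long as possible. Take an unqueried check $\sigma$ with only fresh variables, such that the linear form $a\mapsto\sigma(\tilde a)$ is not zero on $\mathcal L'$. Query whether $\sigma$ is a test. If it is, reveal which of its variables are active; they are then no longer fresh. If they are all active, replace $\mathcal L'$ by the kernel of the form.

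The restrictions of the words in the statement remain in $\mathcal L'$, since they satisfy every such test. The dimension can drop only $O(\delta m)$ times. But each query finds a test with probability $s/d$, and each test found lowers the dimension with probability at least $(1-e^{-s\rho_0})^q$. By the Chernoff bound, except with probability $e^{-\Omega(m)}$, there are at most $\zeta dm$ queries and at most $\zeta m$ tests are found. At the end, a check with only usable variables that is violated by $\tilde a$ has either been queried or meets a test that was found. Together with the previous step this gives $|\partial_X\tilde a|=O(\zeta dm)$. Since $X$ is $\beta$-expanding, there is $z\in Z(X)$ with $|\tilde a-z|=O(\zeta m)$.

\emph{Comparing $\tilde a$ and $a$.} Separately, run the same procedure for the forms $a\mapsto\tilde a(v)-a(v)$, with $v\in K$ usable, querying whether $v$ is active. Except with probability $e^{-\Omega(m)}$ there are at most $\zeta m$ queries, so at most $\zeta m$ of these forms are nonzero on any word in the statement. The unusable variables of $A\cap K$ lie in $V(S)$ or are poor variables of $H^+$, so there are $O(\delta m)$ of them. Hence $M=K\cap\supp(a-z)$ has size $O(\zeta m)$.

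Finally, all but $O(\zeta m)$ variables of $\supp z$ are usable. Let $v$ be one of them. Each of its admissible checks is satisfied by $z$, and so contains another variable of $K\cap\supp z\subseteq A\cup M$. If $v$ is not heavy, then at least $\rho_0d/2$ of its checks meet $M\setminus\{v\}$. At most $2k|M|/\rho_0$ variables have this property. All but $m/d$ heavy variables are in $H$, so $|\supp z\setminus H|=O(\zeta m)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tame}]
First consider $\T$, with its own core in place of $K$. A supported variable either has two supporting child checks, and is then in the core, or has exactly one. In the second case its value is determined by the $k$ supported children of that check. Continuing downward gives a branching process of mean $k\xi e^{-\xi}/y\le kc(1-y)<1$. So every supported variable is forced to vanish by finitely many checks and core variables.

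The variables reached from the root through unsupported descendants form a branching process in which an unsupported variable has on average $kc(1-y)<1$ unsupported children. This set is finite, and all its other neighbors are supported. Hence the root is almost surely $(R,N)$-tame for all large $R$ and then large $N$. By rerooting, the same holds at every variable.

Choose $R$ and $N$ so that, with probability as close to $1$ as we wish, the $L$-ball of the root is $N$-bounded and contains only tame variables. As $c_0\to c$, the continuity of $y$ shows that the core of the first round agrees with the core of $\T$ on the $(L+R)$-ball, with probability tending to $1$. So the same estimate holds in $Y$ with the set $K$, for $c_0$ close to $c$ and for large $r$ and $d$. Apply Lemma \ref{lem:conc}(b) with $\theta=1/8$.
\end{proof}

\subsection{Below the threshold}\label{sec:sub}

\begin{proof}[Proof of part 2 of Theorem \ref{thm:main}]
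Let $c<c_k$. Choose a largest rigid set $W$, and then pin each variable independently with a small probability $t$. Let $\nu$ be the dimension of the space of words of $Z(Y)$ that vanish at the pinned variables. By Lemmas \ref{lem:tree}(b) and \ref{lem:rank},
\[
\E\nu\le(1-c/q-(1-\e/4)t)n+o(n).
\]
The Efron--Stein inequality gives $\operatorname{Var}\nu=O(n)$.

On the other hand, the pins inside $W$ lower the dimension by at most $\dim Z(X)$, which is $o(n)$ by \eqref{eq:dim}. Each open check and each other pin lowers it by at most one. So for large $d$, w.h.p.
\[
\nu\ge n-cn/q-t(n-|W|)-\e tn/4 .
\]
Comparing the two bounds gives $|W|\le\e n$ w.h.p.
\end{proof}

\subsection{Proof of Corollary \ref{cor:hdx}}

It suffices to show that, for small $\lambda$, a real $(k-1)$-cochain $a$ that violates a fraction $u$ of the $k$-faces differs from a coboundary on a fraction $O(u)$ of the $(k-1)$-faces. In this section constants depend only on $k$. We prune the complex, as is done for graphs in \cite{upfal,ofek}, and apply Garland's theorem \cite{garland,bs}. That theorem states that a pure $k$-dimensional complex has $\tilde H^{k-1}(\cdot\,;\R)=0$ if the link of every face with $k-1$ vertices has second eigenvalue less than $1/k$.

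We need one mixing estimate. Take a reversible walk with second eigenvalue at most $\lambda\le\theta$, and a set $I$ of stationary measure $\alpha\le\theta$. Let $J$ be the set of vertices from which the walk enters $I$ with probability greater than $4\theta$, and let $\alpha'$ be its measure. Then
\begin{equation}\label{eq:mix}
\alpha'\le\lambda\alpha/\theta .
\end{equation}
Indeed, the quadratic form of the walk at $\one_I+(\alpha/\alpha')\one_J$ is at least $8\theta\alpha$ and at most $4\alpha^2+2\lambda(\alpha+\alpha^2/\alpha')$.

Give the faces of each size the probability measure proportional to their weights, and fix a small $\theta=\theta(k)$. Let $\mathcal S$ initially consist of the violated $k$-faces. For faces $\pi\subseteq\tau$ with $|\tau|\le k$, let $f(\pi,\tau)$ be the probability that $\pi\cup\{x\}\in\mathcal S$, where $x$ is a stationary random vertex of the link of $\tau$. Call $\tau$ \emph{eligible} if it contains no member of $\mathcal S$ and
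\[
f(\pi,\tau)>4^{|\tau|-|\pi|}\theta\quad\text{for some }\pi\subseteq\tau .
\]
While there is an eligible face, add a smallest one to $\mathcal S$. Let $s_i$ be the final measure of the members with $i$ vertices, so that $s_{k+1}=u$.

The faces with $i$ vertices that were added with $\pi=\tau$ have measure at most $s_{i+1}/\theta$. For any other added face, write $\tau=\tau'\cup\{v\}$ with $\pi\subseteq\tau'$. When $\tau$ was added, $\tau'$ was not eligible. So the set $I=\{x:\pi\cup\{x\}\in\mathcal S\}$ then had measure at most $4^{|\tau'|-|\pi|}\theta$ in the link of $\tau'$, while the walk from $v$ entered $I$ with probability more than four times this bound.

For fixed $\pi$ and $\tau'$ the set $I$ only grows. Apply \eqref{eq:mix} at the last time it obeys the bound. The vertices $v$ in question have measure at most $\lambda/\theta$ times the final value of $f(\pi,\tau')$. Averaging over $\tau'$ gives
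\[
s_i\le s_{i+1}/\theta+O(\lambda/\theta)(s_1+\dots+s_k),\qquad 0\le i\le k .
\]
For $\lambda$ small in terms of $\theta$, it follows that $s_i=O(u)$ for all $i$. We may assume that $u$ is below a small constant, so that $s_0<1$ and the empty face is never added.

Let $X'$ consist of the faces that contain no member of $\mathcal S$. It misses a fraction $O(u)$ of the $(k-1)$-faces. A random one-vertex extension of a face of $X'$ leaves $X'$ with probability at most $5^k\theta$. So every face of $X'$ keeps at least a fraction $1-\theta'$ of its weight, where $\theta'=(k+1)5^k\theta$. In particular $X'$ is pure.

Take a function on a link of $X'$ and extend it by zero to the corresponding link of $X$. The deleted edge weight contributes at most $2\theta'$ times its squared norm to the Dirichlet form. By the min--max principle, the second eigenvalue of the link in $X'$ is at most $\lambda+2\theta'$, which is less than $1/k$. The restriction of $a$ to $X'$ is a cocycle, so by Garland's theorem it is a coboundary. This coboundary extends to $X$, and differs from $a$ only outside $X'$. \qed

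\section{Open problems}

Theorem \ref{thm:main} gives expansion throughout the range in which a giant exists, provided that the degree is large. We mention three questions that it leaves open.

\begin{enumerate}
\item For $k\ge2$ and $c>c_k$, is $h(X_p)=O(1/\log n)$ for every host? We proved only the lower bound.
\item What is the order of $h(X_p)$ after the core has appeared but before $c_k$? For the complete complex we expect it to be polynomially small.
\item Is there an analogue for complexes of small fixed degree? For graphs some further assumption is needed, since the second largest component of a percolated expander can have polynomial size \cite{kls}.
\end{enumerate}

\end{document}
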